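\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}

\begin{document}

\title{Degrees of Freedom Region and Approximate Capacity of General Single-Hop MIMO Networks without CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the degrees of freedom (DoF) region of every fully connected single-hop multiple-input-multiple-output (MIMO) network whose channel state is known to the receivers but not to the transmitters. The numbers of nodes and antennas are arbitrary, and each message may be known to any set of transmitters and wanted by any set of receivers. The region is an explicit convex hull of polymatroids, achieved by time sharing and receiver zero forcing. This settles $K$-user interference, $X$ and cognitive networks for all antenna configurations. Under Rayleigh fading, the scheme is within a constant gap of the capacity region, and the gap depends only on the largest number of antennas at a receiver. Under any stationary ergodic fading with finite power and finite differential entropy rate, the gap at power $P$ is $O(\log\log P)$. We exhibit a broadcast channel for which this order cannot be improved.
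\end{abstract}

\section{Introduction}
A point-to-point MIMO link keeps all of its degrees of freedom (DoF) when the transmitter has no channel state information (no CSIT) \cite{Telatar}. A network usually does not. For independent and identically distributed (i.i.d.) Rayleigh fading, Huang, Jafar, Shamai and Vishwanath \cite{HJSV} found the no-CSIT DoF region of the 2-user MIMO broadcast channel, and that of the 2-user MIMO interference channel outside one class of antenna configurations. Zhu and Guo \cite{ZG} settled the remaining class, for isotropic fading. Vaze and Varanasi \cite{VV2} gave another proof by interference localization and completed the 2-user cognitive radio channel. For more users, \cite{VV1} gives the regions of the broadcast channel, the symmetric $X$ channel, two classes of cognitive channels, and two classes of interference channels: the symmetric ones, and those in which each transmitter has at least as many antennas as its receiver.

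These results rely on a statistical equivalence between the receivers. Lapidoth, Shamai and Wigger \cite{LSW} conjectured that, for two single-antenna receivers, a finite differential entropy rate of the fading already causes the same loss of DoF. Davoodi and Jafar \cite{DJ1} proved this for bounded densities, and for any number of single-antenna receivers, by their aligned image sets method. The method has since been applied to the 2-user MIMO broadcast channel \cite{DJ3} and the symmetric $K$-user MIMO interference channel \cite{DJ2}, among others. To our knowledge, the no-CSIT DoF region for arbitrary antenna numbers has remained unknown even for three interfering users with Rayleigh fading.

In this paper we find the region for any number of users, any antenna numbers and any message set, under either kind of fading. Time sharing and receiver zero forcing are always optimal, so interference alignment brings no DoF gain in these networks. We also bound the distance of this scheme from the capacity region, by a constant for Rayleigh fading and by $O(\log\log P)$ in general. Finally, we show that the constant gap does not extend to general fading.

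The converse starts from a fact used in \cite{HJSV,ZG,VV1}: each additional receive antenna supplies no more information than the previous one. We take the successive drops in this information as the weights of a time-sharing schedule, and prove that the schedule supports the rates of the given code. The main step compares receivers that null different sets of transmit antennas. Related uses of nulling appear in the 2-user arguments of \cite{ZG,VV2}. General fading is then reduced to Rayleigh fading by a version of the aligned image sets bound \cite{DJ1,DJ2}. Our version needs no density bound, and its proof borrows the potential-theoretic approach to projections of Kaufman \cite{Kaufman} and Falconer \cite{Falconer}.

Section \ref{sec:model} sets up the model, and Section \ref{sec:results} states the results, which are proved in Section \ref{sec:proof}. Section \ref{sec:bc} treats a broadcast channel with a $\log\log P$ gain. Section \ref{sec:summary} summarizes the paper.

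Logarithms are natural, and $\|\cdot\|$ is the Euclidean or Frobenius norm. We write $[K]=\{1,\dots,K\}$ and $x^+=\max(x,0)$. For a vector $d$ and an index set $S$, we let $d(S)=\sum_{k\in S}d_k$. A symbol without its time index denotes the whole sequence over a block of $n$ channel uses.

\section{System Model}\label{sec:model}
\subsection{Single-Hop MIMO Network}
The transmitters have $M$ antennas in total, and ${\bf X}(t)\in\mathbb{C}^M$ collects their inputs. Receiver $j$ has $N_j$ antennas and observes
\begin{equation}
{\bf Y}^{[j]}(t)={\bf H}^{[j]}(t){\bf X}(t)+{\bf Z}^{[j]}(t).
\end{equation}
The noise has i.i.d. $\CN(0,1)$ entries and is independent of the messages and the fading. Receiver $j$ knows ${\bf H}^{[j]}$. The inputs obey $\sum_{t=1}^n\E\|{\bf X}(t)\|^2\le nP$. Imposing a separate constraint at each transmitter would change $P$ only by a constant factor.

There are $K$ independent uniform messages $W_1,\dots,W_K$, with rates $R_1,\dots,R_K$. Message $k$ is available to a nonempty set $T_k\subseteq[M]$ of transmit antennas, and the input of an antenna depends only on the messages available to it. Each message must be decoded by a nonempty set of receivers. Let $\nu_k$ be the smallest number of antennas among the receivers that want $W_k$, and let $L=\max_k\nu_k$. Interference, $X$, broadcast, cellular, cognitive and multicast networks are all of this form.

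The capacity region $C(P)$ is the closure of the set of rate vectors achievable with vanishing average error probability. The DoF region ${\bf D}$ consists of all limits $\lim_{P\to\infty}R(P)/\log P$ with $R(P)\in C(P)$.

\subsection{Fading Models}
The fading is independent of the messages and follows one of two models.

{\it Rayleigh fading.} All channel coefficients are i.i.d. $\CN(0,1)$. They are redrawn independently every $\tau\ge1$ channel uses, at the same instants on all links. The case $\tau=1$ is the model of \cite{HJSV}.

{\it General fading.} Each process ${\bf H}^{[j]}$ is stationary and ergodic, with finite second moment and with differential entropy rate greater than $-\infty$. The coefficients may be correlated in space and time, and different receivers may have different laws. Let $Q$ denote the law of a matrix sequence with i.i.d. $\CN(0,1)$ entries. The normalized block entropy of a stationary process decreases to its entropy rate. Hence there are finite constants $\Gamma\ge LM$ and $\kappa$ such that, for all $j$, $t$ and $n$,
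\begin{equation}\label{eq:KL}
\E\|{\bf H}^{[j]}(t)\|^2\le\Gamma,\qquad D(P_{{\bf H}^{[j]}}\|Q)\le n\kappa .
\end{equation}
In this model we also allow limited CSIT. All nodes may know a variable $\Omega$ with $I(\Omega;{\bf H}^{[j]})\le n\rho$ for every $j$, where $\Omega$ and the fading are jointly independent of the messages and the noise. Without CSIT, $\Omega$ is constant and $\rho=0$.

\section{Main Results}\label{sec:results}
\subsection{DoF Region}
For $S\subseteq[K]$ and $m\in[L]$, put
\begin{equation}
T(S)=\bigcup_{k\in S}T_k,\qquad S_m=\{k\in S:\nu_k\ge m\},\qquad r_m(S)=\min\bigl(m,|T(S_m)|\bigr).
\end{equation}
Define
\begin{equation}
{\bf D}_m=\bigl\{d\in\mathbb{R}_+^K:\ d(S)\le r_m(S)\text{ for all }S\subseteq[K]\bigr\},\qquad
{\bf D}^*=\operatorname{conv}\bigcup_{m=1}^L{\bf D}_m .
\end{equation}
The set ${\bf D}_m$ describes a mode of operation in which at most $m$ streams are sent, from distinct antennas. Only messages whose receivers all have at least $m$ antennas are served in this mode.

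\begin{theorem}\label{thm:dof}
{\it (DoF region)} Every network of Section \ref{sec:model} has ${\bf D}={\bf D}^*$ under Rayleigh fading. The same holds under general fading with $\rho=o(\log P)$, and in particular with no CSIT.
\end{theorem}

{\it Remark 1:} In the $K$-user interference channel with $M_k$ antennas at transmitter $k$ and $N_k$ at receiver $k$, the theorem reads
\begin{equation}
{\bf D}=\operatorname{conv}\Bigl\{d\in\mathbb{Z}_+^K:\ d_k\le M_k\text{ for all }k,\ \ \sum_{i=1}^Kd_i\le N_k\text{ whenever }d_k>0\Bigr\}.
\end{equation}
The sum DoF is the largest $m$ for which $\sum_{k:N_k\ge m}M_k\ge m$. For the example $(M_1,M_2,N_1,N_2)=(1,3,2,4)$ left open in \cite{HJSV}, the nonzero corners are $(1,0)$, $(1,1)$ and $(0,3)$, in agreement with \cite{ZG}.

{\it Remark 2:} New bounds appear with three users. For $(M_1,M_2,M_3)=(1,1,4)$ and $(N_1,N_2,N_3)=(2,3,4)$, the region is given by
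\begin{equation}
d_1\le1,\qquad d_2\le1,\qquad 3d_1+d_2+d_3\le4,\qquad 2d_1+2d_2+d_3\le4 .
\end{equation}
The point $(\frac12,1,\frac32)$ violates the last inequality. Yet it satisfies all the 2-user bounds obtained by merging two transmitters and sending both of their messages to the larger of their receivers.

\subsection{Approximate Capacity Region}
Theorem \ref{thm:dof} is a consequence of two sharper statements.

\begin{theorem}\label{thm:ray}
{\it (Constant gap)} Under Rayleigh fading, for every $P>0$,
\begin{equation}
\bigl(\log(1+P)-\log(\pi L)\bigr)^+{\bf D}^*\ \subseteq\ C(P)\ \subseteq\ \log(1+P)\,{\bf D}^*+2L(1+\log L)\,[0,1]^K .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:gen}
{\it (General fading)} Under general fading there are constants $c_1,c_2$, depending only on $K,L,\Gamma$ and $\kappa$, such that for all $P\ge3$,
\begin{equation}
\bigl(\log(1+P)-c_1\bigr)^+{\bf D}^*\ \subseteq\ C(P)\ \subseteq\ \log(1+P)\,{\bf D}^*+c_2(\log\log P+\rho)\,[0,1]^K .
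\end{equation}
\end{theorem}

{\it Remark 3:} Since $d_k\le L$ on ${\bf D}^*$, the two bounds of Theorem \ref{thm:ray} differ by at most $L(3\log L+4)$ nats per message, however many users and transmit antennas there are. Section \ref{sec:bc} shows that the order $\log\log P$ in Theorem \ref{thm:gen} is necessary.

{\it Remark 4:} The outer bound of Theorem \ref{thm:gen} uses only (\ref{eq:KL}), and not stationarity or ergodicity. It therefore covers the bounded density model of \cite{DJ1,DJ2}. Some restriction on the fading is needed, since staggered coherence blocks \cite{Blind} and finite state compound channels \cite{GJW} both permit more DoF than ${\bf D}^*$.

\section{Proof}\label{sec:proof}
Each $r_m$ is integer valued, nondecreasing and submodular, with $r_m(\emptyset)=0$. We use two standard facts about such functions \cite[Ch.~44]{Schrijver}. First, ${\bf D}_m$ has integer vertices. Second, for any $p_1,\dots,p_L\ge0$,
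\begin{equation}\label{eq:poly}
\Bigl\{x\in\mathbb{R}_+^K:\ x(S)\le\sum_mp_mr_m(S)\text{ for all }S\Bigr\}=\sum_mp_m{\bf D}_m .
\end{equation}
We also use the Donsker--Varadhan inequality $\E_{P_1}\log\phi\le D(P_1\|P_2)+\log\E_{P_2}\phi$, for $\phi>0$.

\subsection{Proof of the Inner Bounds}
Let $d$ be a vertex of ${\bf D}_m$. Since $d(S)\le|T(S)|$ for all $S$, Hall's theorem gives disjoint sets of antennas, the $k$th of which has size $d_k$ and lies in $T_k$. Each of these antennas sends an independent Gaussian stream of its message, with power $P/L$. At most $m$ antennas are active, and $d_k=0$ if $\nu_k<m$. So every receiver that wants a stream can null all the other streams.

After nulling, the stream has signal-to-noise ratio $\gamma P/L$. Here $\gamma$ is the squared distance from its channel column to the span of the other active columns. Under $Q$, $\gamma$ has a Gamma law with unit scale and shape at least one, so $\E_Q\gamma^{-1/2}\le\sqrt\pi$. The Donsker--Varadhan inequality for one channel use gives $\E\log\gamma\ge-\log\pi-2\kappa$, where $\kappa=0$ for Rayleigh fading. By convexity of $\log(1+e^x)$, each stream supports the ergodic rate
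\begin{equation}
\E\log(1+\gamma P/L)\ge\log\bigl(1+e^{\E\log\gamma}P/L\bigr)\ge\log(1+P)-\log(\pi L)-2\kappa .
\end{equation}
Time sharing among the vertices proves the inner bounds of Theorems \ref{thm:ray} and \ref{thm:gen}.

\subsection{Proof of the Outer Bound of Theorem \ref{thm:ray}}
Fix a code of length $n$. We study it through virtual receivers with Rayleigh fading. Lemmas \ref{lem:step}--\ref{lem:outer} concern only these receivers, so they will also apply under general fading, where we take $\tau=1$.

For $A\subseteq[M]$, an {\it $A$-row} is a scalar sequence $V(t)={\bf g}(t){\bf X}(t)+z(t)$. The row vector ${\bf g}(t)$ is zero on $A$, has i.i.d. $\CN(0,1)$ entries elsewhere, and is redrawn every $\tau$ uses. The noise $z$ is white and $\CN(0,1)$. Different rows have independent coefficients and noises, which are independent of the messages and of $\Omega$. Every entropy and mutual information below is conditioned on the fading variables of the signals in it, and we omit them from the notation.

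Let $U$ consist of $\Omega$ and some of the messages. For $A$-rows $V_1,V_2,\dots$, define
\begin{align}
F_A(\ell|U)&=\tfrac1nI({\bf X};V_1,\dots,V_\ell|U)=\tfrac1nh(V_1,\dots,V_\ell|U)-\ell\log(\pi e),\\
f_A(\ell|U)&=F_A(\ell|U)-F_A(\ell-1|U)=\tfrac1nI({\bf X};V_\ell|V_1,\dots,V_{\ell-1},U),
\end{align}
with $F_A(0|U)=0$. We drop the subscript when $A=\emptyset$ and write $f(m)=f(m|\Omega)$. Let ${\bf Y}_m$ denote the first $m$ rows in a fixed sequence of $\emptyset$-rows. The rows are exchangeable and conditioning reduces entropy. Together with the power constraint, this gives
\begin{equation}\label{eq:mono}
\log(1+P)\ge f(1)\ge f(2)\ge\dots\ge0 .
\end{equation}
Finally, let $\eta_\ell=1+\frac12+\dots+\frac1\ell$ and $\eta=\eta_L\le1+\log L$.

\begin{lemma}\label{lem:step}
For $a\notin A$ and $\ell\ge0$,
\begin{align}
f_{A\cup\{a\}}(\ell+1|U)&\ge f_A(\ell+2|U)-\tfrac1{\ell+1},\label{eq:s1}\\
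F_A(\ell+1|U)-F_{A\cup\{a\}}(\ell|U)&\ge f_A(\ell+2|U)-\eta_{\ell+1}.\label{eq:s2}
\end{align}
\end{lemma}

\begin{IEEEproof}
We suppress $U$. For a list of $p$ scalar sequences, let $\bar h(\cdot)=\frac1nh(\cdot|U)-p\log(\pi e)$.

Take $p$ $A$-rows. At each time, apply a unitary matrix that depends only on column $a$ of their coefficient matrix and maps this column to $(0,\dots,0,\sigma)^T$ with $\sigma\ge0$. The other columns and the noise keep their joint law and remain independent of column $a$. Therefore
\begin{equation}\label{eq:rot}
F_A(p)=\bar h(V_1,\dots,V_{p-1},V_p+\sigma X_a),
\end{equation}
where the $V_i$ are now $(A\cup\{a\})$-rows and $\sigma^2$ is an independent Gamma$(p,1)$ fading variable.

Take $p=\ell+2$, and write ${\bf V}=(V_1,\dots,V_\ell)$ and $B=V_{\ell+2}+\sigma X_a$. Let $\beta$ be a further independent fading variable, with law Beta$(\ell+1,1)$ and redrawn every $\tau$ uses. Set
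\begin{equation}
B_\pm=\sqrt\beta\,B\pm\sqrt{1-\beta}\,V_{\ell+1}.
\end{equation}
For either sign, $\sqrt\beta\,V_{\ell+2}\pm\sqrt{1-\beta}\,V_{\ell+1}$ is an $(A\cup\{a\})$-row. Its coefficients and noise are independent of $(\beta,\sigma)$ and of those of ${\bf V}$. Also, $\beta\sigma^2$ has law Gamma$(\ell+1,1)$. Thus $({\bf V},B_\pm)$ has the form (\ref{eq:rot}) with $p=\ell+1$. The fading variables affect its conditional law only through its coefficient matrix, so
\begin{equation}
\bar h({\bf V})=F_{A\cup\{a\}}(\ell),\qquad \bar h({\bf V},B_\pm)=F_A(\ell+1),\qquad \bar h({\bf V},V_{\ell+1},B)=F_A(\ell+2).
\end{equation}

The linear maps from $(V_{\ell+1},B)$ to $(V_{\ell+1},B_+)$ and to $(B_+,B_-)$ have squared determinants $\beta$ and $4\beta(1-\beta)$. Moreover, $\E\log\beta=-1/(\ell+1)$ and $\E\log(1-\beta)=-\eta_{\ell+1}$. Using the first map,
\begin{align}
f_A(\ell+2)-\tfrac1{\ell+1}&=\bar h({\bf V},V_{\ell+1},B_+)-\bar h({\bf V},B_+)\nonumber\\
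&\le\bar h({\bf V},V_{\ell+1})-\bar h({\bf V})=f_{A\cup\{a\}}(\ell+1),
\end{align}
which is (\ref{eq:s1}). Using the second map and the submodularity of entropy,
\begin{align}
2F_A(\ell+1)&\ge\bar h({\bf V},B_+,B_-)+\bar h({\bf V})\nonumber\\
&=F_A(\ell+2)+\E\log\bigl(4\beta(1-\beta)\bigr)+F_{A\cup\{a\}}(\ell).
\end{align}
The expectation is at least $-\eta_{\ell+1}$ because $\log4>1$. This gives (\ref{eq:s2}).
\end{IEEEproof}

An $m$-antenna receiver that nulls the set $A$ is left with $(m-|A|)^+$ $A$-rows. The next lemma says that each dimension it loses by dropping an antenna and nulling a larger set is worth at least $f(m|U)$, up to a constant.

\begin{lemma}\label{lem:dim}
Let $A\subseteq A'\subseteq[M]$ and $m\in[L]$. Put $\ell=(m-|A|)^+$ and $\ell'=(m-1-|A'|)^+$. Then
\begin{equation}
F_A(\ell|U)-F_{A'}(\ell'|U)\ge(\ell-\ell')\bigl(f(m|U)-2\eta\bigr).
\end{equation}
\end{lemma}

\begin{IEEEproof}
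We again suppress $U$, so that $f(m)$ stands for $f(m|U)$ in this proof. If $|A|\ge m$, both sides vanish, so assume $|A|<m$. For any set $E$ with $|E|<m$, apply (\ref{eq:s1}) once for each element of $E$ to get
\begin{equation}\label{eq:iter}
f_E(m-|E|)\ge f(m)-\eta .
\end{equation}
In particular, $F_A(m-|A|)-F_A(m-1-|A|)\ge f(m)-\eta$.

Now start from $E=A$ and add the elements of $A'\setminus A$ one at a time. While $|E|\le m-2$, (\ref{eq:s2}) and (\ref{eq:iter}) show that adding $a$ gives
\begin{equation}
F_E(m-1-|E|)-F_{E\cup\{a\}}(m-2-|E|)\ge f_E(m-|E|)-\eta\ge f(m)-2\eta .
\end{equation}
Stop when $E=A'$ or $|E|=m-1$. In the latter case no rows remain and $\ell'=0$. Including the first step, we have $\ell-\ell'$ inequalities, and their sum proves the lemma.
\end{IEEEproof}

\begin{lemma}\label{lem:outer}
Let $W_{\le m}=(W_k:\nu_k\le m)$, and suppose that $H(W_{\le m}|{\bf Y}_m,\Omega)\le n\delta$ for all $m\in[L]$. Then the rate vector of the code satisfies
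\begin{equation}
R\in\log(1+P)\,{\bf D}^*+b\,[0,1]^K,\qquad b=2L\eta+(L+1)\delta .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $p_m=f(m)-f(m+1)$ for $m<L$, and $p_L=f(L)$. By (\ref{eq:mono}), $p_m\ge0$ and $\sum_mp_m\le\log(1+P)$. Since $W_{\le L}$ contains every message,
\begin{equation}\label{eq:total}
R([K])\le F(L|\Omega)+\delta=\sum_{m=1}^Lf(m)+\delta=\sum_{m=1}^Lm\,p_m+\delta .
\end{equation}

Fix $S\subseteq[K]$. We bound the total rate outside $S$ from below. Let $A_m=T(S_m)$ for $m\in[L]$, and let $A_0=A_1$. These sets are nonincreasing in $m$. Define
\begin{equation}
\ell_m=(m-|A_m|)^+,\qquad \Phi_m=F_{A_m}(\ell_m|\Omega,W_S),\qquad U_m=(\Omega,W_{S\setminus S_m}),
\end{equation}
where $W_S=(W_k:k\in S)$. Then $\ell_0=\Phi_0=0$, the $\ell_m$ are nondecreasing, and $\ell_L\le L$.

No antenna outside $A_m$ knows a message in $S_m$. As the messages are independent, both $A_m$-rows and $A_{m-1}$-rows are independent of $W_{S_m}$ given $U_m$. Hence the conditioning in both $\Phi_m$ and $\Phi_{m-1}$ can be replaced by $U_m$. Lemma \ref{lem:dim} then gives
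\begin{equation}\label{eq:inc}
\Phi_m-\Phi_{m-1}\ge(\ell_m-\ell_{m-1})\bigl(f(m|U_m)-2\eta\bigr).
\end{equation}
Every message in $S\setminus S_m$ has $\nu_k\le m-1$. So, by the chain rule and the hypothesis,
\begin{equation}\label{eq:dec}
f(m)-f(m|U_m)=\tfrac1nI(W_{S\setminus S_m};{\bf Y}_m|{\bf Y}_{m-1},\Omega)\le\delta .
\end{equation}
Given $\Omega$ and $W_S$, the input is a function of the remaining messages, so $\Phi_L\le R([K]\setminus S)$. Summing (\ref{eq:inc}) over $m$ and using (\ref{eq:dec}), we obtain
\begin{equation}\label{eq:compl}
R([K]\setminus S)\ge\sum_{m=1}^L(\ell_m-\ell_{m-1})f(m)-L(2\eta+\delta)=\sum_{m=1}^L\ell_mp_m-L(2\eta+\delta).
\end{equation}
Subtract (\ref{eq:compl}) from (\ref{eq:total}). Since $m-\ell_m=r_m(S)$, the result is
\begin{equation}\label{eq:cut}
R(S)\le\sum_{m=1}^Lp_mr_m(S)+b .
\end{equation}

The weights $p_m$ do not depend on $S$. Let $R'_k=(R_k-b)^+$. Applying (\ref{eq:cut}) to $\{k\in S:R_k>b\}$ shows that $R'(S)\le\sum_mp_mr_m(S)$ for every $S$. By (\ref{eq:poly}), $R'\in\sum_mp_m{\bf D}_m$. This set lies in $\log(1+P){\bf D}^*$, because ${\bf D}^*$ is convex and contains the origin.
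\end{IEEEproof}

Under Rayleigh fading, some receiver that decodes $W_k$ has the same channel law as ${\bf Y}_{\nu_k}$, and ${\bf Y}_m$ contains ${\bf Y}_{\nu_k}$ whenever $m\ge\nu_k$. By Fano's inequality, Lemma \ref{lem:outer} applies with $\delta\to0$ as $n\to\infty$. This proves Theorem \ref{thm:ray}.

\subsection{Proof of the Outer Bound of Theorem \ref{thm:gen}}
We show that a code for general fading is nearly decodable at the virtual receivers. Below, ${\bf HX}$ denotes the sequence ${\bf H}(t){\bf X}(t)$.

\begin{lemma}\label{lem:comp}
Let ${\bf X}$ satisfy the power constraint. Let ${\bf H}$ and ${\bf H}'$ be sequences of $N\times M$ matrices, each conditionally independent of ${\bf X}$ given $U$, and let ${\bf Z}$ be independent $\CN(0,1)$ white noise. Suppose that $D(P_{{\bf H}|U}\|Q|P_U)\le n\kappa'$ and that $\E\|{\bf H}'(t)\|^2\le\Gamma$ for all $t$. Write $I_{\bf H}=I({\bf X};{\bf HX}+{\bf Z}|{\bf H},U)$. Then
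\begin{equation}
\tfrac1n(I_{{\bf H}'}-I_{\bf H})\le\log\bigl(1+\log(1+P)\bigr)+\kappa'+1+(N+1)\log(1+N+\Gamma).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\mu$ be the conditional law of ${\bf X}$ given $U$. Both informations will be compared with
\begin{equation}
\Psi=-\E\log\mathcal{K}({\bf X}),\qquad \mathcal{K}({\bf x})=\int\prod_{t=1}^n\bigl(2+\|{\bf x}(t)-{\bf x}'(t)\|^2\bigr)^{-N}\mu(d{\bf x}').
\end{equation}

{\it Lower bound on $I_{\bf H}$.} Writing out the Gaussian densities gives
\begin{equation}
I_{\bf H}=-nN-\E\log\int e^{-\|{\bf H}({\bf X}-{\bf x}')+{\bf Z}\|^2}\mu(d{\bf x}').
\end{equation}
Fix $(U,{\bf X})$, and use the Donsker--Varadhan inequality for $({\bf H},{\bf Z})$ to change the law of ${\bf H}$ to $Q$. Under $Q$, the entries in the exponent are independent complex Gaussians, with variance $1+\|{\bf X}(t)-{\bf x}'(t)\|^2$ at time $t$. For $w\sim\CN(0,s)$ we have $\E e^{-|w|^2}=1/(1+s)$, so the mean of the integral is exactly $\mathcal{K}({\bf X})$. Averaging over $(U,{\bf X})$ yields
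\begin{equation}\label{eq:low}
I_{\bf H}\ge\Psi-nN-n\kappa' .
\end{equation}
The same bound holds with $\kappa'=0$ for an independent channel of law $Q$, whose information is at most $nN\log(1+P)$. Hence
\begin{equation}\label{eq:psi}
\Psi\le nN/\epsilon,\qquad\text{where }\epsilon=\bigl(1+\log(1+P)\bigr)^{-1}.
\end{equation}

{\it Upper bound on $I_{{\bf H}'}$.} Consider the probability density $\psi({\bf v})=c_\epsilon(1+\|{\bf v}\|^2)^{-N-\epsilon}$ on $\mathbb{C}^N$. Its constant is $c_\epsilon=\pi^{-N}\epsilon(\epsilon+1)\cdots(\epsilon+N-1)\ge\pi^{-N}\epsilon$. Let ${\bf Y}'={\bf H}'{\bf X}+{\bf Z}$, and define
\begin{equation}
q({\bf y})=\int\prod_{t=1}^n\psi\bigl({\bf y}(t)-{\bf H}'(t){\bf x}'(t)\bigr)\mu(d{\bf x}').
\end{equation}
This is a density for each value of $({\bf H}',U)$, so $h({\bf Y}'|{\bf H}',U)\le-\E\log q({\bf Y}')$. Put $G_t=1+\|{\bf H}'(t)\|^2+\|{\bf Z}(t)\|^2$. By the Cauchy--Schwarz inequality,
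\begin{equation}
1+\|{\bf Y}'(t)-{\bf H}'(t){\bf x}'(t)\|^2\le G_t\bigl(2+\|{\bf X}(t)-{\bf x}'(t)\|^2\bigr).
\end{equation}
Jensen's inequality for the power $1+\epsilon/N$ now gives
\begin{equation}
q({\bf Y}')\ge(\pi^{-N}\epsilon)^n\,\mathcal{K}({\bf X})^{1+\epsilon/N}\prod_{t=1}^nG_t^{-N-1}.
\end{equation}
Since $\E\log G_t\le\log(1+N+\Gamma)$ and $h({\bf Z})=nN\log(\pi e)$, we find
\begin{equation}\label{eq:up}
I_{{\bf H}'}\le(1+\epsilon/N)\Psi+n\log(1/\epsilon)+n(N+1)\log(1+N+\Gamma)-nN .
\end{equation}
Subtract (\ref{eq:low}) from (\ref{eq:up}), and use $\epsilon\Psi/N\le n$ from (\ref{eq:psi}).
\end{IEEEproof}

Fix a message $k$, and let $j$ be a receiver that wants it and has $N_j=\nu_k$. Let $U$ be either $\Omega$ or $(\Omega,W_k)$. Then ${\bf X}$ and ${\bf H}^{[j]}$ are independent given $U$, and
\begin{equation}
D(P_{{\bf H}^{[j]}|U}\|Q|P_U)=D(P_{{\bf H}^{[j]}}\|Q)+I(\Omega;{\bf H}^{[j]})\le n(\kappa+\rho).
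\end{equation}
Applying Lemma \ref{lem:comp} in both directions, between receiver $j$ and the virtual receiver, gives
\begin{equation}
\bigl|I({\bf X};{\bf Y}^{[j]}|U)-I({\bf X};{\bf Y}_{\nu_k}|U)\bigr|\le n\Lambda,
\end{equation}
where $\Lambda=\log(1+\log(1+P))+\kappa+\rho+1+(L+1)\log(1+L+\Gamma)$. For either output ${\bf Y}$, we have $I(W_k;{\bf Y}|\Omega)=I({\bf X};{\bf Y}|\Omega)-I({\bf X};{\bf Y}|\Omega,W_k)$. Consequently, by Fano's inequality,
\begin{equation}
H(W_k|{\bf Y}_{\nu_k},\Omega)\le H(W_k|{\bf Y}^{[j]},\Omega)+2n\Lambda=2n\Lambda+o(n).
\end{equation}
Thus Lemma \ref{lem:outer} applies with $\delta=2K\Lambda+o(1)$. Letting $n\to\infty$ proves Theorem \ref{thm:gen}.

\subsection{Proof of Theorem \ref{thm:dof}}
Divide the inclusions in Theorems \ref{thm:ray} and \ref{thm:gen} by $\log P$, and let $P\to\infty$. As ${\bf D}^*$ is compact, ${\bf D}={\bf D}^*$.

\section{A Broadcast Channel with an Unbounded Gain over Time Sharing}\label{sec:bc}
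\subsection{Model}
A transmitter with two antennas sends one message to each of two single-antenna receivers, with no CSIT. The channel vectors are i.i.d. over time, with
\begin{equation}
{\bf H}^{[j]}(t)=g_j(t)\,\bigl(1,\ \theta_j(t)\bigr).
\end{equation}
Each $g_j$ is uniform on the annulus $1\le|g|\le2$. We take $\operatorname{Re}\theta_1$ uniform on $[-2,-1]$, $\operatorname{Re}\theta_2$ uniform on $[1,2]$, and each $\operatorname{Im}\theta_j$ uniform on $[0,1]$. All these variables are independent. The vectors ${\bf H}^{[j]}(t)$ have bounded support and bounded density, so this is an instance of general fading. Here ${\bf D}^*=\{d\in\mathbb{R}_+^2:d_1+d_2\le1\}$.

\subsection{Main Result}
\begin{theorem}\label{thm:bc}
As $P\to\infty$, the sum capacity of this channel satisfies
\begin{equation}
\log P+\tfrac12\log\log P-O(1)\ \le\ C_\Sigma(P)\ \le\ \log P+\log\log P+O(1).
\end{equation}
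In particular, $\log\log P$ in Theorem \ref{thm:gen} cannot be replaced by $o(\log\log P)$.
\end{theorem}

\begin{IEEEproof}
For the upper bound, Fano's inequality gives
\begin{equation}
n(R_1+R_2)\le I(W_1;{\bf Y}^{[1]})+I({\bf X};{\bf Y}^{[2]}|W_1)+o(n).
\end{equation}
By Lemma \ref{lem:comp}, replacing ${\bf Y}^{[2]}$ by ${\bf Y}^{[1]}$ costs at most $n(\log\log P+O(1))$. The two terms then add up to $I({\bf X};{\bf Y}^{[1]})\le n\log(1+\Gamma P)$.

For the lower bound we use a signal modeled on Keich's digit construction of a Kakeya set \cite{Keich}. After dividing by $g_j$ and adding noise, receiver $j$ observes $Y_j=X_1+\theta_jX_2+Z_j$ with $Z_j\sim\CN(0,1)$. Let $q$ be the largest integer with $7\cdot4^q\le P$. For independent fair bits $\xi=(\xi_1,\dots,\xi_q)$ and real $x$, put
\begin{equation}
u=\sum_{l=1}^q\xi_l2^{q-l},\qquad v=\sum_{l=1}^q\Bigl(2-\frac{2l}q\Bigr)\xi_l2^{q-l},\qquad w_x=v+xu .
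\end{equation}
Let $z\sim\mathcal N(0,\frac12)$ and $s,s'\sim\mathcal N(0,4^q)$ be independent of each other and of $\xi$. We need two estimates, both uniform in $x$.

First let $x\in[1,2]$. The coefficients $c_l=x+2-2l/q$ of $w_x$ are decreasing and at least one. Two bit strings that first differ at position $l$ therefore give values of $w_x$ that differ by at least $c_l2^{q-l}-c_l\sum_{l'>l}2^{q-l'}=c_l\ge1$. As in \cite{OW}, let $\zeta$ be independent and uniform on $[-\frac12,\frac12]$, so that $h(w_x+\zeta)=q\log2$. Then
\begin{equation}\label{eq:sep}
I(\xi;w_x+z)\ge I(w_x+\zeta;w_x+z)\ge q\log2-h(\zeta-z)=q\log2-O(1).
\end{equation}

Next let $x\in[-2,-1]$, and put $l_0=\lfloor q(x+2)/2\rfloor\le q/2$. For $i\ge1$ we have $|c_{l_0+i}|\le2i/q$. The bits after position $l_0$ thus contribute at most
\begin{equation}
\sum_{i\ge1}\frac{2i}q\,2^{q-l_0-i}=\frac{4\cdot2^{q-l_0}}q
\end{equation}
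to $|w_x|$. This quantity is at least $4\cdot2^{q/2}/q\ge2$, so it dominates the noise. Conditioning on the first $l_0$ bits gives
\begin{equation}
h(w_x+z)\le l_0\log2+\log\frac{2^{q-l_0}}q+O(1)=q\log2-\log q+O(1).
\end{equation}
It follows that
\begin{equation}\label{eq:hole}
I(s;s+w_x+z)\ge h(s)-h(w_x+z)\ge\log q-O(1).
\end{equation}

Now send $X_1=v+s+\mathrm{i}s'$, with $X_2=u$ at odd times and $X_2=-u$ at even times. The power is at most $7\cdot4^q$. The real part of $Y_j$ is $s+w_x+z$, where $x=\operatorname{Re}\theta_j$ at odd times and $x=-\operatorname{Re}\theta_j$ at even times. Hence (\ref{eq:hole}) applies to receiver 1 at odd times and to receiver 2 at even times, while (\ref{eq:sep}) applies in the other two cases.

Use independent random codebooks with the above symbol distributions. The symbols $\xi$ and $s'$ carry private data for user 2 at odd times and for user 1 at even times. A further message, of rate $\log q-O(1)$ per pair of channel uses, is encoded into $s$ twice: once over the odd times and once over the even times. We count it as part of $W_1$.

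By (\ref{eq:hole}), receiver 1 decodes the further message from the odd times, and can then subtract $s$ at the even times. By (\ref{eq:sep}), it decodes the $\xi$ codeword there at rate $q\log2-O(1)$. It then removes $u$ from $\operatorname{Im}Y_1$ and decodes the $s'$ codeword at rate $q\log2$. Receiver 2 does the same with odd and even times exchanged. The sum rate per channel use is
\begin{equation}
2q\log2+\tfrac12\log q-O(1)=\log P+\tfrac12\log\log P-O(1),
\end{equation}
as claimed.
\end{IEEEproof}

\section{Summary}\label{sec:summary}
Without CSIT, the DoF region of a fully connected single-hop MIMO network is the time-sharing and zero-forcing region ${\bf D}^*$, whatever the antenna numbers and the message set. The same scheme approaches the capacity region to within a constant under Rayleigh fading. Under fading of finite differential entropy rate the gap is $O(\log\log P)$, and this order is optimal. We have not determined the exact coefficient of $\log\log P$ in Theorem \ref{thm:bc}. Our models also leave out non-Rayleigh fading of entropy rate $-\infty$, such as general block fading and the singular isotropic laws that \cite{ZG} treats for two users.

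\end{document}
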